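# A sharp limit on the precision on the leptonic CP phase at neutrino oscillation experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best precision on the CP phase $\delta$ that an oscillation experiment of given exposure can achieve. It is governed by one number, $X=\sin^22\theta_{12}\sum(\Delta m^2_{21}L/4E)^2$, where the sum runs over the events expected for full flavour conversion. For $\nu_e\leftrightarrow\nu_\mu$ appearance, an exact sum rule shows that the error on $\delta$, averaged or maximized over its true value, is at least $\Delta\delta_*=1/(\cos\theta_{23}\sqrt{2X})$. This holds for any spectrum, baselines, density profile, detector response and systematic errors, with no expansion in small parameters. The limit is sharp to 3%: we construct an idealized two-detector setup with $\Delta\delta\le1.03\,\Delta\delta_*$ for every $\delta$. We extend the bound to all oscillation channels, and to arbitrary estimators at finite statistics. For a $\nu_\mu$ beam at the first vacuum oscillation maximum, our lower limits on the error are six to nine times larger than the quantum Cramér–Rao limits obtained recently.

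## 1 Introduction

With the three mixing angles measured, the CP phase $\delta$ is the least known parameter of three-flavour oscillations. Telling flavour models apart requires a small error on $\delta$ wherever its true value lies. It is therefore important to know how small this error can be made with a given source and detector mass.

Coloma, Donini, Fernández-Martínez and Hernández [1], extending Refs. [2], compared super-beams, beta-beams and neutrino factories in terms of the error $\Delta\delta$. They found that in vacuum $\Delta\delta$ peaks at $\delta=\pm\pi/2$, that matter shifts and smooths the peaks, and that neutrino factories perform best, with $\Delta\delta\le7^\circ$. They explained these features with an approximate probability at constant density and fixed energy. Later work has updated the simulations [3, 4]. For instance, Ref. [4] finds $4.8^\circ$ at $\delta=0$ and $13.9^\circ$ at $\delta=-\pi/2$ for DUNE and Hyper-Kamiokande combined. Such studies rank a list of setups, but cannot exclude that another baseline, spectrum or matter profile would do much better.

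Two kinds of general statement are available. First, the statistical significance of the CP asymmetry is known to be independent, at leading order, of $\theta_{13}$ [5] and of the oscillation maximum used [6]. Second, the quantum Fisher information has recently been used to set detector-independent limits on $\Delta\delta$ [7–11]. At the first maximum these limits lie far below the errors computed in the same studies for flavour measurements [7, 10].

In this paper we close this gap. We replace the approximate error formula of Ref. [1] by an exact one, derive from it a limit valid for all appearance experiments, and construct a setup that comes within 3% of the limit for every $\delta$. We use three known tools: the factorization of $\delta$ in arbitrary matter [12], the bound on a transition amplitude by the coupling that drives it [13, 14], and a periodic form of the van Trees inequality [15]. We derive the versions that we need. To our knowledge the sum rule, the resulting limit and its attainability are new. No simulation is used.

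Sec. 2 defines the observables and the class of experiments. The bounds are derived in Sec. 3. In Sec. 4 we show that the main bound can be reached, and compare it with earlier limits and simulations. Sec. 5 contains our conclusions, and App. A some technical steps.

## 2 Observables and setups

### 2.1 Precision observables

The data are independent Poisson counts with means $n_k(\delta)$. We define $\Delta\delta$ through the curvature of the expected $\chi^2$ at the true point, $(\Delta\delta)^{-2}=\frac12\partial_\delta^2\chi^2$, after marginalization over all other parameters. Marginalization can only lower $\chi^2$, so

$$
\frac1{(\Delta\delta)^2}\le I(\delta)\equiv\sum_k\frac{(\partial_\delta n_k)^2}{n_k}, \tag{2.1}
$$

with equality if the other parameters are known. An upper bound on the Fisher information $I$ thus limits $\Delta\delta$ whatever the systematic errors are. We write $\bar I$ for the average of $I$ over $\delta\in[-\pi,\pi]$.

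For a parabolic $\chi^2$, $\Delta\delta$ is the half-width of the $1\sigma$ interval used in Ref. [1]. To cover degeneracies and low statistics we use a second observable. For any estimator $\hat\delta$, biased or not, let $d\in[0,\pi]$ be its angular distance from the true value. We define $d_{\rm rms}=\langle d^2\rangle^{1/2}$, where the average is over the data and over a uniformly distributed $\delta$.

### 2.2 Setups

We assume standard three-flavour oscillations. The flux is split into components $i$ of neutrinos or antineutrinos. Each has a flavour $\alpha_i\in\{e,\mu\}$, an energy $E_i$, a baseline $L_i$ and an arbitrary matter potential along its path. Then

$$
n_k=B_k+\sum_{i,\beta}R_{ki\beta}\,P_i(\alpha_i\to\beta). \tag{2.2}
$$

The backgrounds $B_k\ge0$ and the responses $R_{ki\beta}\ge0$ are independent of $\delta$ and otherwise arbitrary. The responses contain fluxes, cross-sections, efficiencies and migrations. Combinations of experiments have the same form.

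We call the setup an *appearance experiment* if the only $\delta$-dependent probabilities in Eq. (2.2) are those of $\nu_e\leftrightarrow\nu_\mu$ and their CP conjugates. The number of events for full conversion is $N_i=\max_\beta\sum_kR_{ki\beta}$, with the maximum taken over the $\delta$-dependent channels. We define

$$
\Delta_{21}=\frac{\Delta m^2_{21}L}{4E},\qquad \Delta=\frac{\Delta m^2_{ee}L}{4E},\qquad \epsilon=\Delta_{21}\sin2\theta_{12},
$$

where $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$ [16], $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The *exposure* and the associated error are

$$
X=\sum_iN_i\,\epsilon_i^2,\qquad \Delta\delta_*=\frac1{c_{23}\sqrt{2X}}. \tag{2.3}
$$

Since the flux falls as $1/L^2$, moving a detector along the beam leaves $X$ unchanged.

Numerical values refer to $s_{12}^2=0.307$, $s_{13}^2=0.022$, $\theta_{23}=45^\circ$, $\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$ and $\Delta m^2_{21}/|\Delta m^2_{ee}|=0.030$.

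## 3 Limits on the precision on $\delta$ and $\theta_{13}$

### 3.1 The solar amplitude in arbitrary matter

We introduce the states

$$
|m\rangle=c_{23}|\mu\rangle-s_{23}|\tau\rangle,\qquad |t\rangle=s_{23}|\mu\rangle+c_{23}|\tau\rangle,
$$

$$
|u\rangle=c_{13}|e\rangle-s_{13}|t\rangle,\qquad |3\rangle=s_{13}|e\rangle+c_{13}|t\rangle .
$$

In the standard parametrization, and in the basis $(e,m,t)$, the Hamiltonian is $\Gamma H'\Gamma^\dagger$, where $\Gamma={\rm diag}(1,1,e^{i\delta})$ and $H'$ is independent of $\delta$ [12]. We write

$$
\Gamma=e^{i\delta}\,{\rm diag}(e^{-i\delta},1,1)\;{\rm diag}(1,e^{-i\delta},1). \tag{3.1}
$$

The first matrix only rephases $\nu_e$ and affects no probability. Dropping it moves the phase to the solar rotation, a convention also used in Ref. [17]. At position $\ell$ along the path we then have $H=H_0(\ell)+W$, with

$$
H_0=\frac{\Delta m^2_{31}}{2E}|3\rangle\langle3|+\frac{\Delta m^2_{21}}{2E}\Big(s_{12}^2|u\rangle\langle u|+c_{12}^2|m\rangle\langle m|\Big)+V(\ell)|e\rangle\langle e|,
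$$

$$
W=\frac\epsilon L\Big(e^{i\delta}|u\rangle\langle m|+e^{-i\delta}|m\rangle\langle u|\Big). \tag{3.2}
$$

For antineutrinos, $\delta\to-\delta$ and $V\to-V$. The essential point is that $|m\rangle$ is coupled to the other states only by $W$, which does not depend on $V$.

Let $S$ be the evolution operator at $\delta=0$, with elements $S_{ab}=\langle a|S|b\rangle$, and let $\Pi=|m\rangle\langle m|$. For general $\delta$ the evolution operator is $e^{-i\delta\Pi}Se^{i\delta\Pi}$. If $U_0$ denotes the evolution operator of $H_0$, then exactly

$$
S(L,0)=U_0(L,0)-i\int_0^Ld\ell\;U_0(L,\ell)\,W\,S(\ell,0).
$$

As $U_0$ commutes with $\Pi$, this gives

$$
(1-\Pi)S|m\rangle=-\frac{i\epsilon}L\int_0^Ld\ell\;S_{mm}(\ell,0)\,U_0(L,\ell)|u\rangle. \tag{3.3}
$$

The integrand has norm at most one. Using also the unitarity of $S$, we obtain for every density profile

$$
|S_{em}|^2+|S_{tm}|^2=|S_{me}|^2+|S_{mt}|^2\le\epsilon^2. \tag{3.4}
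$$

A refinement of this argument, given in App. A, yields

$$
|S_{tm}|,\,|S_{mt}|\le\eta\,\epsilon,\qquad 
\eta=\begin{cases}s_{13}&\text{in vacuum,}\\ \min\{1,\;s_{13}(1+|\Delta|)\}&\text{for any profile.}\end{cases} \tag{3.5}
$$

The probability $P_{ee}$ is independent of $\delta$, while

$$
P_{\mu e}=|c_{23}S_{em}e^{i\delta}+s_{23}S_{et}|^2,\qquad P_{e\mu}=|c_{23}S_{me}e^{-i\delta}+s_{23}S_{te}|^2 .
$$

All four appearance probabilities therefore have the form

$$
P=|A_{\rm sol}\,e^{\pm i\delta}+A_{\rm atm}|^2,\qquad |A_{\rm sol}|\le c_{23}\,\epsilon. \tag{3.6}
$$

In vacuum $|A_{\rm sol}|=c_{23}c_{13}\sin2\theta_{12}|\sin\Delta_{21}|$. Up to the second oscillation maximum, no resonance or layered profile can raise it by more than 1.5%.

### 3.2 Precision on $\delta$

**Appearance channels.** By Eqs. (2.2) and (3.6), each $n_k$ is a non-negative sinusoid in $\delta$. It can thus be written as

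$$
n_k=a_k^2+b_k^2+2a_kb_k\cos\varphi_k,\qquad \varphi_k=\delta+\text{const},
$$

where

$$
a_k=\tfrac12\Big(\sqrt{n_k^{\max}}-\sqrt{n_k^{\min}}\Big),\qquad b_k=\tfrac12\Big(\sqrt{n_k^{\max}}+\sqrt{n_k^{\min}}\Big),
$$

and the extrema are taken over $\delta$. With $r_k=a_k/b_k\le1$, Eq. (2.1) becomes

$$
I(\delta)=\sum_k\frac{4a_k^2\,\sin^2\varphi_k}{1+r_k^2+2r_k\cos\varphi_k}. \tag{3.7}
$$

This expression is exact, including smearing and backgrounds. The formula of Ref. [1] is the special case of one energy, no background, $r_k\to0$ and leading-order amplitudes at constant density.

The denominator equals $\sin^2\varphi_k+(r_k+\cos\varphi_k)^2$, so each term is at most $4a_k^2$. To average over $\delta$ we use, for $r<1$,

$$
\frac{\sin\varphi}{1+r^2+2r\cos\varphi}=\sum_{n\ge1}(-r)^{n-1}\sin n\varphi .
$$

Multiplying by $\sin\varphi$ and averaging gives $1/2$, independently of $r$. For $r=1$ the product is $(1-\cos\varphi)/2$, with the same average. We arrive at the sum rule

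$$
\bar I=2\sum_ka_k^2=\frac12\sum_k\Big(\sqrt{n_k^{\max}}-\sqrt{n_k^{\min}}\Big)^2,\qquad I(\delta)\le2\bar I. \tag{3.8}
$$

It remains to bound $a_k$. Dropping the index $\beta$, we note that $\sqrt{n_k}$ is the norm of the vector $v_k(\delta)$ with components $\sqrt{B_k}$ and $\sqrt{R_{ki}}\,(A_{{\rm sol},i}e^{\pm i\delta}+A_{{\rm atm},i})$. The maximum and the minimum of $n_k$ lie a distance $\pi$ apart. The triangle inequality then gives

$$
a_k^2\le\tfrac14\|v_k(\delta)-v_k(\delta+\pi)\|^2=\sum_iR_{ki}|A_{{\rm sol},i}|^2 .
$$

Summing over $k$ and using Eq. (3.6), we find $\bar I\le2c_{23}^2X$. Hence **every appearance experiment satisfies**

$$
\boxed{\;\int_{-\pi}^{\pi}\frac{d\delta}{2\pi}\,\frac1{(\Delta\delta)^2}\le\frac1{(\Delta\delta_*)^2},\qquad \max_\delta\Delta\delta\ge\Delta\delta_*,\qquad \min_\delta\Delta\delta\ge\frac{\Delta\delta_*}{\sqrt2}.\;} \tag{3.9}
$$

By Jensen's inequality, the mean of $\Delta\delta$ over $\delta$ is also at least $\Delta\delta_*$. The limit is independent of $\theta_{13}$, $\Delta m^2_{31}$, the mass ordering and the matter profile.

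The competition between CP discovery and precision noticed in Ref. [1] can also be made exact. We show in App. A that

$$
\sum_{\delta=0,\pi}\frac1{(\Delta\delta)^2}+\sum_{\delta=\pm\pi/2}\frac1{(\Delta\delta)^2}\le\frac4{(\Delta\delta_*)^2}\,\max_k\frac{1+r_k^2}{1+r_k^4}\le\frac{2(1+\sqrt2)}{(\Delta\delta_*)^2}. \tag{3.10}
$$

The CP-conserving and the maximally CP-violating points thus share a fixed amount of information.

**All channels.** We now allow $\nu_\mu$ disappearance and $\nu_\tau$ appearance, as signals or as backgrounds. By the Cauchy–Schwarz inequality, $(\sum_j\partial n_j)^2/\sum_jn_j\le\sum_j(\partial n_j)^2/n_j$, so merging samples never increases the information. Therefore

$$
I\le\sum_iN_iF_i,\qquad F=\sum_\beta\frac{(\partial_\delta P_{\alpha\beta})^2}{P_{\alpha\beta}}. \tag{3.11}
$$

If $|\psi\rangle$ is the propagated state, each term of $F$ is at most $4|\partial_\delta\langle\beta|\psi\rangle|^2$.

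For an initial $\nu_e$, $P_{e\tau}$ has the form (3.6) with $|A_{\rm sol}|\le s_{23}\epsilon$. Applying Eq. (3.8) to both appearance channels gives

$$
F_e\le4\epsilon^2,\qquad \bar F_e\le2\epsilon^2. \tag{3.12}
$$

For an initial $\nu_\mu$ we have

$$
\langle m|\psi\rangle=c_{23}S_{mm}+s_{23}e^{-i\delta}S_{mt},\qquad \langle t|\psi\rangle=c_{23}e^{i\delta}S_{tm}+s_{23}S_{tt}.
$$

The states $m,t$ span the same plane as $\mu,\tau$. These two flavours therefore contribute at most $4s_{23}^2|S_{mt}|^2+4c_{23}^2|S_{tm}|^2$. The electron channel contributes at most $4c_{23}^2|S_{em}|^2$, and at most half of that on average. Eqs. (3.4) and (3.5) then give

$$
F_\mu\le4\epsilon^2\big(c_{23}^2+s_{23}^2\eta^2\big),\qquad \bar F_\mu\le2\epsilon^2\big[c_{23}^2+(1+s_{23}^2)\eta^2\big]. \tag{3.13}
$$

In particular, every experiment of the form (2.2) has $\Delta\delta\ge1/(2\sqrt X)$ at every $\delta$. For a $\nu_\mu$ beam in vacuum, the extra channels lower the worst-case limit only from $\Delta\delta_*$ to about $0.97\,\Delta\delta_*$.

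**Arbitrary estimators.** The average $\bar I$ also controls $d_{\rm rms}$, by the van Trees argument [15]. The likelihood $p$ is smooth and periodic in $\delta$, so integration by parts gives

$$
C\equiv\langle\cos(\hat\delta-\delta)\rangle=\langle\sin(\hat\delta-\delta)\,\partial_\delta\ln p\rangle .
$$

By the Cauchy–Schwarz inequality, $C^2\le\langle\sin^2d\rangle\,\bar I\le(1-C^2)\bar I$, and so $C^2\le\bar I/(1+\bar I)$. The function $\cos\sqrt y$ is convex on $[0,\pi^2]$, which implies $\cos d_{\rm rms}\le C$. It follows that $d_{\rm rms}\ge\arctan\bar I^{-1/2}$. For an appearance experiment,

$$
d_{\rm rms}\ge\arctan\Delta\delta_* . \tag{3.14}
$$

This holds for any number of events and any method of analysis, even if all other parameters are known.

### 3.3 Precision on $\theta_{13}$

The same exposure limits the error on $\theta_{13}$. Under differentiation with respect to this angle, $\partial|3\rangle=|u\rangle$ and $\partial|u\rangle=-|3\rangle$. Eq. (3.2) gives

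$$
L\,\partial_{\theta_{13}}H=|3\rangle\big(2\Delta\langle u|-\epsilon\,e^{i\delta}\langle m|\big)+{\rm h.c.},
$$

which has norm $\sqrt{4\Delta^2+\epsilon^2}$. The derivative of the evolution operator has norm at most $\int d\ell\,\|\partial H\|$ [14]. The analogue of Eq. (3.11) is then

$$
\frac1{(\Delta\theta_{13})^2}\le\sum_iN_i\,(16\Delta_i^2+4\epsilon_i^2),\qquad\text{so that}\qquad \frac{\Delta\theta_{13}}{\theta_{13}}\ge\frac{4.6\%}{\sqrt X}. \tag{3.15}
$$

In vacuum, the information in a propagated $\nu_e$ is $16\sin^2\Delta$ at leading order [11]. Matter can help here, as observed in Ref. [1], but at this order it can at best turn $\sin\Delta$ into $\Delta$.

## 4 Results

### 4.1 Setups that reach the limit

Consider a monochromatic $\nu_\mu$ beam in vacuum, with no background and equal $N$ for the two polarities. Writing $A_{\rm sol}/A_{\rm atm}=re^{i\phi}$, the appearance rates are proportional to $1+r^2+2r\cos(\phi\pm\delta)$.

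Ref. [1] noted that its approximate error is independent of $\delta$ at $\Delta=\pi/4$ and $3\pi/4$. The exact error is not. At the first of these points $r\simeq0.10$, and Eq. (3.7) gives errors at $\delta=0$ and $\pi$ that differ by 16%. We now show that the terms linear in $r$ can be cancelled between two detectors.

**Two detectors.** We place detectors 1 and 2 where $\phi=\pi/4$ and $\phi=3\pi/4$ exactly. In App. A we show that such baselines exist for both mass orderings, close to $|\Delta|=\pi/4$ and $3\pi/4$, and that

$$
0.102\le r_{\rm near}\le0.105,\qquad 0.29\le r_{\rm far}\le0.333,\qquad \bar I\ge\frac{0.976}{(\Delta\delta_*)^2}. \tag{4.1}
$$

With $x=\cos(\delta+\pi/4)$ and $y=\sin(\delta+\pi/4)$, the four rates are

$$
b_1^2(1+r_1^2+2r_1x),\quad b_1^2(1+r_1^2+2r_1y),\quad b_2^2(1+r_2^2-2r_2x),\quad b_2^2(1+r_2^2-2r_2y).
$$

We set $a_j^2=r_j^2b_j^2=w_ja^2$ with $w_1+w_2=1$, so that $\bar I=4a^2$. To better than 0.2%, the $w_j$ are the fractions of the total detector mass.

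For any coefficients $\lambda_k$, the Cauchy–Schwarz inequality gives

$$
I\ge\frac{\big(\sum_k\lambda_k\partial_\delta n_k\big)^2}{\sum_k\lambda_k^2n_k}. \tag{4.2}
$$

We choose $\lambda=(-r_1y,\;r_1x,\;r_2y,\;-r_2x)$. Then $\sum_k\lambda_k\partial_\delta n_k=2a^2$, and

$$
I(\delta)\ge\frac{\bar I}{1+w_1r_1^2+w_2r_2^2+2xy(x+y)\,(w_1r_1-w_2r_2)}. \tag{4.3}
$$

For $w_1r_1=w_2r_2$ the denominator is the constant $1+r_1r_2\le1.035$. This choice puts about three quarters of the mass in the nearer detector. With the other parameters known, Eq. (4.1) gives

$$
\boxed{\;\Delta\delta\le1.03\,\Delta\delta_*\quad\text{for every }\delta.\;} \tag{4.4}
$$

Together with Eq. (3.9), this shows that the smallest worst-case error among all appearance experiments of exposure $X$ lies between $\Delta\delta_*$ and $1.03\,\Delta\delta_*$.

**Marginalization.** The analytic treatment of Ref. [1] neglects the correlation of $\delta$ with the size of the atmospheric amplitude. We can remove this assumption by taking $w_j\propto r_j$ instead. Under a common rescaling of $b_1$ and $b_2$ at fixed $a_j$,

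$$
\sum_k\lambda_k\frac{\partial n_k}{\partial\ln b}=2(x-y)(r_1b_1^2-r_2b_2^2)=0 .
$$

The information marginalized over this scale is $\min_s\sum_k(\partial_\delta n_k+s\,\partial_{\ln b}n_k)^2/n_k$, so it still obeys Eqs. (4.2) and (4.3). Since $|xy(x+y)|\le1/\sqrt2$, the denominator in Eq. (4.3) is at most

$$
1+r_1^2-r_1r_2+r_2^2+\sqrt2\,|r_2-r_1|\le1.42 .
$$

Thus $\Delta\delta\le1.21\,\Delta\delta_*$ for every $\delta$, with no prior on the atmospheric amplitude. For these weights the total rate is independent of $\delta$. The same bound therefore holds if the free parameter is instead the overall normalization.

**Wide beams.** At leading order, a flat error needs neither a narrow beam nor two detectors. Take any continuous spectrum $dX(E)$ in a bounded energy range, equal for the two polarities, and an ideal detector in vacuum. Let $\Delta m^2_{21}\to0$ at fixed $X$. Then $r\to0$ at almost every energy, and dominated convergence in Eq. (3.7) gives

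$$
I(\delta)\to2c_{23}^2c_{13}^2\big[X-K(L)\cos2\delta\big],\qquad K(L)=\int dX\,\cos\omega L, \tag{4.5}
$$

where $\omega=|\Delta m^2_{ee}|/2E$. Let $\omega_0$ be the smallest frequency in the beam, and $L_0=\pi/\omega_0$. Since $dX$ is independent of $L$,

$$
\int_0^{L_0}dL\,\sin(\omega_0L)\,K(L)=\int dX\;\frac{\omega_0(1+\cos\omega L_0)}{\omega_0^2-\omega^2}\le0 .
$$

As $K(0)>0$, $K$ must vanish at some $L<L_0$. In this limit, every such beam has a baseline at which $\Delta\delta=\Delta\delta_*/c_{13}$ for all $\delta$. It is shorter than the first-maximum baseline of the highest energy in the beam.

### 4.2 Comparison with the quantum limits

Refs. [7–11] bound the information per event by $Q=4\big(\|\partial_\delta\psi\|^2-|\langle\psi|\partial_\delta\psi\rangle|^2\big)$. Writing $\langle\beta|\psi\rangle=\sqrt{P_\beta}\,e^{i\gamma_\beta}$, one has the familiar decomposition

$$
Q=F+4\Big[\sum_\beta P_\beta(\partial_\delta\gamma_\beta)^2-\Big(\sum_\beta P_\beta\,\partial_\delta\gamma_\beta\Big)^2\Big]. \tag{4.6}
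$$

The bracket changes under $\delta$-dependent rephasings of the flavour states, which leave all rates unchanged. The dependence of $Q$ on parameter-dependent changes of basis was pointed out in Ref. [11], and a similar issue is known in optical interferometry [18].

In the standard parametrization this term dominates at the first maximum. To see why, set $\Delta m^2_{21}=0$, so that $\delta$ is unobservable. The rephasing of $\nu_e$ in Eq. (3.1) still gives $Q=4P_{\mu e}(1-P_{\mu e})\simeq0.16$. The bounds (3.13) instead vanish in this limit. Tab. 1 compares the two at the physical splitting.

| Bound on the information per event | First maximum | Second maximum |
|---|---|---|
| $Q$, standard parametrization, vacuum, leading order | 0.16 | 0.16 |
| $F_\mu$, vacuum | 0.0039 | 0.035 |
| $\bar F_\mu$, vacuum | 0.0020 | 0.018 |
| $F_\mu$, any profile | 0.0043 | 0.058 |
| $\bar F_\mu$, any profile | 0.0027 | 0.054 |

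**Table 1.** Upper bounds on the information on $\delta$ for a $\nu_\mu$ beam with all final flavours detected, at $|\Delta|=\pi/2$ and $3\pi/2$. The last four rows follow from Eq. (3.13).

At the first vacuum maximum, the lower limit on $\Delta\delta$ rises by a factor of more than six at each $\delta$, and by about nine for the worst case. Eq. (4.4) shows that, at given exposure, little room is left for a stronger general bound.

### 4.3 Comparison of beam technologies

Super-beams, beta-beams and neutrino factories all use decays in flight. Consider $N_{\rm dec}$ parents with boost $\gamma$, emitting neutrinos of energy $E^*$ isotropically in their rest frame. A distant detector sees a fluence $N_{\rm dec}D^2/4\pi L^2$ at energy $E=DE^*$, where $D\le2\gamma$ is the Doppler factor. Suppose that it contains $N_T$ nucleons, with a charged-current cross-section per nucleon of at most $\sigma_0E$. Eq. (2.3) gives

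$$
X\le\frac{(\Delta m^2_{21}\sin2\theta_{12})^2}{32\pi}\,N_{\rm dec}N_T\,\sigma_0\,\gamma\Big\langle\frac1{E^*}\Big\rangle, \tag{4.7}
$$

for every baseline and off-axis angle.

For unpolarized muons, the spectra in $z=2E^*/m_\mu$ are $12z^2(1-z)$ and $2z^2(3-2z)$. The sum of $\langle1/E^*\rangle$ over the two neutrinos is $22/(3m_\mu)$. An appearance experiment at a neutrino factory, with detector mass $M$, therefore obeys

$$
\max_\delta\Delta\delta\ge0.8^\circ\left[\frac{10^{22}}{N_{\rm dec}}\;\frac{100\ {\rm kt}}{M}\;\frac{10\ {\rm GeV}}{E_\mu}\;\frac{10^{-38}\ {\rm cm^2/GeV}}{\sigma_0}\right]^{1/2}. \tag{4.8}
$$

For the 5 GeV, 40 kt factory of Ref. [4], with $10^{22}$ decays and this reference cross-section, the limit is $1.8^\circ$.

In Tab. 2 we estimate $X$ for setups of Ref. [1], using the event numbers and mean neutrino energies tabulated there. These entries are indicative rather than strict bounds, because the spread in energy increases $\langle E^{-2}\rangle$ and hence $X$.

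| Setup | $X$ | $\Delta\delta_*$ | Worst $\Delta\delta$ in Ref. [1] |
|---|---|---|---|
| T2HK (super-beam) | 600 | $2.3^\circ$ | $16^\circ$ |
| SPL (super-beam) | 150 | $4.6^\circ$ | $15^\circ$ |
| C2P (super-beam) | 56 | $7.7^\circ$ | $17^\circ$ |
| BB100 (beta-beam) | 43 | $8.7^\circ$ | $23^\circ$ |
| BB350 (beta-beam) | 200 | $4.1^\circ$ | $14^\circ$ |
| LENF (neutrino factory) | 900 | $1.9^\circ$ | $7^\circ$ |
| IDS1b (neutrino factory) | 1300 | $1.6^\circ$ | $7^\circ$ |

**Table 2.** Exposures and limits evaluated at the mean beam energy, compared with the published simulations.

The neutrino factories have the largest exposures, consistent with their ranking in Ref. [1]. T2HK is the farthest from its limit. It has ten times the exposure of C2P but a similar worst-case error.

## 5 Conclusions

We have determined, to within 3%, the best worst-case precision on $\delta$ that an appearance experiment of given exposure can achieve. It is $\Delta\delta_*=1/(c_{23}\sqrt{2X})$. The lower bound follows from two exact facts: the information averaged over $\delta$ is limited by the solar amplitude, and no density profile can raise this amplitude above $c_{23}\Delta_{21}\sin2\theta_{12}$. Similar bounds hold when all flavours are detected, for arbitrary estimators, and for $\theta_{13}$.

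The large errors usually found at maximal CP violation are not imposed by the oscillation physics. Two detectors on either side of the first maximum, with masses in a ratio close to 3:1, reach $1.03\,\Delta\delta_*$ for all $\delta$ without matter effects. The much smaller errors allowed by the quantum Cramér–Rao bound in the standard parametrization cannot be reached by counting flavours, whatever matter the beam crosses.

The lower bounds hold with any backgrounds and systematic errors. The setups that approach them are idealized: they assume vacuum propagation, no background, and known parameters except where stated. How close a real facility can come, given its uncertainties on cross-sections, energy scale and $\Delta m^2_{31}$, requires a dedicated simulation.

## A Appendix

**Derivation of Eq. (3.5).** The operator $H_0$ preserves the $(e,t)$ plane. Its off-diagonal element there has modulus $2|\Delta|s_{13}c_{13}/L$, whatever $V$ is. For a unit vector $\xi$ evolving in this plane, $|\langle t|\xi\rangle|$ can change at most at this rate. Since $|\langle t|u\rangle|=s_{13}$,

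$$
|\langle t|U_0(\ell',\ell)|u\rangle|\le s_{13}\Big(1+2|\Delta|\frac{|\ell'-\ell|}L\Big). \tag{A.1}
$$

Inserting this in Eq. (3.3) gives $|S_{tm}|\le\epsilon\,s_{13}(1+|\Delta|)$. The integral equation with $S$ and $U_0$ in the opposite order gives

$$
S_{mt}=-\frac{i\epsilon}L\int_0^Ld\ell\;S_{mm}(L,\ell)\,\langle u|U_0(\ell,0)|t\rangle ,
$$

and Eq. (A.1) yields the same bound. In vacuum $|u\rangle$ is an eigenvector of $H_0$, so the left side of Eq. (A.1) equals $s_{13}$. Finally, $\eta=1$ is always allowed by Eq. (3.4).

**Derivation of Eq. (3.10).** Let $I_k(\varphi)$ be one term of Eq. (3.7), and $g=2r/(1+r^2)$. Then

$$
I_k(\varphi)+I_k(\varphi+\pi)=\frac{8a^2}{1+r^2}\,h(\sin^2\varphi),\qquad h(s)=\frac{s}{1-g^2+g^2s}.
$$

The function $h$ is concave, so $h(\sin^2\varphi)+h(\cos^2\varphi)\le2h(1/2)=(1+r^2)^2/(1+r^4)$. The sum over four phases spaced by $\pi/2$ is thus at most $8a^2(1+r^2)/(1+r^4)$. Eq. (3.10) follows from $\sum_k8a_k^2=4\bar I\le4/(\Delta\delta_*)^2$ and $(1+r^2)/(1+r^4)\le(1+\sqrt2)/2$.

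**Derivation of Eq. (4.1).** The exact vacuum amplitudes are

$$
S_{em}=-i\,c_{13}\sin2\theta_{12}\,\sin\Delta_{21}\,e^{-i\Delta_{21}},\qquad S_{et}=s_{13}c_{13}\,e^{-2is_{12}^2\Delta_{21}}\big(e^{-2i\Delta}-Z\big),
$$

with $Z=c_{12}^2e^{2is_{12}^2\Delta_{21}}+s_{12}^2e^{-2ic_{12}^2\Delta_{21}}$. The terms of $Z$ linear in $\Delta_{21}$ cancel. From $|e^{i\vartheta}-1-i\vartheta|\le\vartheta^2/2$ we get $|Z-1|\le\epsilon^2/2$. Hence

$$
re^{i\phi}=\frac{\cot\theta_{23}\,\sin2\theta_{12}\,\sin\Delta_{21}}{2s_{13}\,(\sin\Delta+\zeta)}\;e^{i(\Delta-\Delta_{21}\cos2\theta_{12})},\qquad|\zeta|\le\frac{\epsilon^2}4 . \tag{A.2}
$$

Consider the intervals $|\Delta|\in[0.76,0.81]$ and $[2.31,2.40]$. On both, $|\sin\Delta|>0.675$, $\Delta_{21}\le0.072$ and $|\zeta|<0.0012$. The term $\zeta$ therefore shifts $\phi$ by less than $0.002$. Up to this shift:

- For normal ordering, $\phi=0.9884\,|\Delta|$, which runs over $[0.751,0.801]$ and $[2.283,2.372]$.
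- For inverted ordering, $\pi-\phi=1.0116\,|\Delta|$, which runs over $[0.769,0.819]$ and $[2.337,2.428]$.

By continuity, in each case one interval contains a point with $\phi=\pi/4$ and the other a point with $\phi=3\pi/4$.

The modulus of Eq. (A.2) is

$$
r=0.0933\,\frac{\sin\Delta_{21}}{\Delta_{21}}\,\frac{|\Delta|}{|\sin\Delta+\zeta|}.
$$

Since $\Delta/\sin\Delta$ increases on $(0,\pi)$, the endpoints of the intervals give the ranges of $r$ in Eq. (4.1). Finally, $r<1$ and the absence of background imply $a_k^2=N_k|A_{{\rm sol},k}|^2$. Eq. (3.8) then gives

$$
\bar I=2c_{23}^2c_{13}^2\sin^22\theta_{12}\sum_kN_k\sin^2\Delta_{21,k}\ge2c_{23}^2X\,c_{13}^2\Big(1-\frac{0.072^2}3\Big)\ge\frac{0.976}{(\Delta\delta_*)^2}.
$$
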